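# Elastic energy and curvature: the Lewicka–Mahadevan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewicka and Mahadevan asked whether the minimal elastic energy of a Riemannian metric is equivalent to the $H^{-2}$ norm of its curvature. This was known only after linearization. We answer the nonlinear question. For uniformly elliptic metrics in dimension two, the equivalence holds once curvature is taken modulo point masses of weight $2\pi$. These masses can be omitted when the anisotropy is below the sharp threshold $2$. In dimension $n\ge3$ the equivalence holds under an $L^q$ curvature bound, with the optimal threshold for $q$. Without such a bound both inequalities fail. We then give a replacement that needs no control of derivatives: near the Euclidean metric in $C^0$, the minimal energy equals $\int_0^\infty t\,\|\mathrm{Rm}\|_{L^2}^2\,dt$ along the Ricci flow, up to a factor $1+o(1)$.

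## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain. Metrics on $\Omega$ are assumed smooth up to the boundary. Let $\delta$ be the Euclidean metric, and let $\mathcal G_\Lambda$ be the set of metrics with $\Lambda^{-1}\delta\le g\le\Lambda\delta$. The energy of incompatible elasticity is
$$E_g(u;U)=\int_U\operatorname{dist}^2\big(du\,g^{-1/2},SO(n)\big)\,dV_g,\qquad E(g;U)=\inf_{u\in H^1(U;\mathbb R^n)}E_g(u;U).$$
We omit $U$ when $U=\Omega$.

Lewicka and Mahadevan [LM, §3.2] asked for a proof that $E(g)$ is equivalent to a power of $\|\mathrm{Rm}_g\|_{H^{-2}}$, with constants independent of $g$. As in [KM], we take the power to be $2$, which linearization forces. Kupferman and Maor [KM] call the quantification of $E(g)$ a major open problem of the field.

### Previous results

- On simply connected domains, $E(g)>0$ if and only if $\mathrm{Rm}_g\not\equiv0$ (Lewicka–Pakzad [LP]).
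- Kupferman and Shamai [KS] gave a lower bound in dimension two.
- Maor and Shachar [MS] found the asymptotics on shrinking balls. Krömer and Müller [KrM] extended this to curved targets.
- Kupferman and Maor [KM], using work of Kupferman and Leder, proved the linearized conjecture. If $g_\varepsilon=\delta+\varepsilon h+o(\varepsilon)$, then $\lim\varepsilon^{-2}E(g_\varepsilon)$ is comparable to the squared $H^{-2}$ norm of the linearized curvature of $h$.

The last result is the strongest I know of; see also the account in [KMP].

### New results

The norm has three natural readings. The first is the coordinate norm $\|R_{ijkl}\|_{H^{-2}(\Omega)}$. The other two are intrinsic:
$$\|\mathrm{Rm}\|_{-2}=\sup_{\|\Delta_gT\|_{L^2}\le1}\int\langle \mathrm{Rm},T\rangle\,dV_g,\qquad \|\mathrm{Rm}\|'_{-2}=\sup_{\|\nabla^2T\|_{L^2}\le1}\int\langle \mathrm{Rm},T\rangle\,dV_g .$$
Here $T$ ranges over smooth compactly supported tensors, $\nabla$ is the Levi-Civita connection, and $\Delta_g=\operatorname{tr}\nabla^2$. Clearly $\|\cdot\|'_{-2}\le\sqrt n\,\|\cdot\|_{-2}$.

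The same definition applies to a Radon measure $\nu$, and duality gives
$$\|\nu\|_{-2}=\inf\{\|w\|_{L^2(dV_g)}:\Delta_gw=\nu\}.$$
For $n=2$ we identify the Gauss curvature $K$ with the measure $K\,dV_g$. Then $\|\mathrm{Rm}\|_{-2}=2\|K\|_{-2}$. A *divisor* is a locally finite sum of unit Dirac masses in $\Omega$, possibly empty and with repetitions allowed.

**Theorem 1 (surfaces).** Let $\Omega\subset\mathbb R^2$ be simply connected.

(a) Every metric satisfies $J(g)\le E(g)\le2J(g)$, where
$$J(g)=\inf\Big\{\int_\Omega(e^w-1)^2dV_g:\ \Delta_gw=K+2\pi Z\text{ for some divisor }Z\Big\}.$$

(b) For $g\in\mathcal G_\Lambda$, with constants depending only on $\Omega$ and $\Lambda$,
$$E(g)\simeq\inf_{Z\text{ divisor}}\|K+2\pi Z\|_{-2}^2 .$$

(c) Suppose also that the ratio of the eigenvalues of $g^{1/2}$ is everywhere at most $\kappa<2$. Then $E(g)\simeq\|K\|_{-2}^2$, with constants depending only on $\Omega,\Lambda,\kappa$.

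**Theorem 2 (higher dimensions).** Let $n\ge3$ and let $\Omega$ be simply connected. Let $q<\infty$ satisfy $q\ge2$ and $q>n/2$. If $g\in\mathcal G_\Lambda$ and $\|\mathrm{Rm}\|_{L^q}\le A$, then
$$E(g)^{1/2}\simeq\|\mathrm{Rm}\|_{-2}\simeq\|\mathrm{Rm}\|'_{-2},$$
with constants depending only on $\Omega,\Lambda,q,A$. If moreover $\|g\|_{W^{2,q}}\le A$, these quantities are also comparable to $\|R_{ijkl}\|_{H^{-2}(\Omega)}$.

**Theorem 3 (sharpness).**

(a) Theorem 1(c) fails for $\kappa=2$. The dependence on $\Lambda$ in Theorem 1(b),(c) cannot be removed.

(b) For every $n\ge2$ there are uniformly elliptic sequences, bounded in $C^1$, along which either one of $E(g)$ and $\|R_{ijkl}\|_{H^{-2}}$ tends to zero while the other does not.

(c) For $n\ge3$ the same happens for both intrinsic norms, inside any $C^1$ neighbourhood of $\delta$.

(d) For $n\ge3$ and $1\le q<\max(2,n/2)$ there are metrics $g_k\to\delta$ uniformly with $\|\mathrm{Rm}\|_{L^q}\to0$ and $\|\mathrm{Rm}\|'_{-2}/E(g_k)^{1/2}\to\infty$.

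In particular, for three-dimensional bodies an $L^q$ curvature bound implies the equivalence exactly when $q\ge2$.

For the heat flow one has $\|F\|^2_{\dot H^{-2}}=4\int_0^\infty t\|e^{t\Delta}F\|_{L^2}^2dt$. Our last theorem shows that replacing the heat flow by the Ricci flow repairs the conjecture.

Let $\mathcal M_\eta$ be the set of smooth metrics on $\mathbb R^n$ that equal $\delta$ outside a compact set and satisfy $|g-\delta|\le\eta$. For small $\eta$, the Ricci flow $\partial_tg_t=-2\,\mathrm{Ric}$ from $g\in\mathcal M_\eta$ exists for all time (see §4). Set
$$\mathcal R(g)=\int_0^\infty t\int_{\mathbb R^n}|\mathrm{Rm}_{g_t}|^2\,dV_{g_t}\,dt,\qquad |\mathrm{Rm}|^2=R_{ijkl}R^{ijkl}.$$
In $E(g;\mathbb R^n)$ the competitors are the $H^1_{loc}$ maps that are rigid motions outside a compact set. For a metric on $\Omega$ we minimize over extensions, as one does to define $H^{-2}(\Omega)$:
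$$\mathcal R_\eta(g)=\inf\{\mathcal R(\tilde g):\tilde g\in\mathcal M_\eta,\ \tilde g|_\Omega=g\}.$$

**Theorem 4 (Ricci flow formula).** There are $\eta_0,\alpha,C>0$, depending only on $n$ in (a) and only on $\Omega$ in (b), such that the following hold.

(a) If $g\in\mathcal M_\varepsilon$ and $\varepsilon\le\eta_0$, then $|\mathcal R(g)-E(g;\mathbb R^n)|\le C\varepsilon^\alpha E(g;\mathbb R^n)$.

(b) If $|g-\delta|\le\varepsilon$ on $\Omega$ and $C\varepsilon\le\eta\le\eta_0$, then
$$|\mathcal R_\eta(g)-E(g)|\le C\big(\eta^\alpha+(\varepsilon/\eta)^\alpha\big)E(g).$$

The errors are relative to $E$, which may be far smaller than $\varepsilon^2$. No assumption is made on derivatives of $g$ or on the topology of $\Omega$. Corollary 6.2 gives a version for metrics far from $\delta$.

We do not decide the endpoint $q=n/2$, $n\ge4$, of Theorem 2, and we treat only Euclidean targets.

## 2. Tools

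We write $\partial$ for coordinate derivatives, $\|\cdot\|$ for the $L^2$ norm, $\operatorname{avg}$ for Lebesgue averages, and $\mathsf d(x)=\operatorname{dist}(x,\partial\Omega)$. We use three known results throughout.

**Rigidity** [FJM, CDM]. For $1<p<\infty$ and $u\in W^{1,p}(\Omega;\mathbb R^n)$ there is $R\in SO(n)$ with $\|du-R\|_{L^p}\le C\|\operatorname{dist}(du,SO(n))\|_{L^p}$. The constant is scale invariant and uniform over uniformly bi-Lipschitz equivalent domains.

**Solving $d$** [CM]. On a ball there is an operator $P$ on forms with $dP+Pd=I$ in positive degrees. It is bounded $W^{m,p}\to W^{m+1,p}$ for all $m\in\mathbb Z$ and $1<p<\infty$. On $\Omega$, the operator $d:L^2\to H^{-1}$ has closed range.

**Hardy's inequality** [Ne]. For compactly supported Lipschitz $\psi$ and $m=1,2$, we have $\|\psi/\mathsf d^m\|\lesssim\|\partial\psi/\mathsf d^{m-1}\|$.

For each $0<c\le\frac12$ fix a *Whitney system*: balls $b_j=B(x_j,r_j)$ with $r_j=c\,\mathsf d(x_j)$, such that the $\frac12b_j$ cover $\Omega$ and the $\frac1{10}b_j$ are disjoint. If $Mc\le\frac12$, each $Mb_j$ meets boundedly many $Mb_k$, all of comparable radius. Constants may depend on $c$.

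**Lemma 2.1.** For $a_j\ge0$,
$$\Big\|\sum_j a_j(1+|x-x_j|/r_j)^{-n-1}\Big\|^2\lesssim\sum_j a_j^2r_j^n.$$

*Proof.* Let $\mathsf M$ be the Hardy–Littlewood maximal operator. The pairing of the sum with $\psi\ge0$ is at most $C\sum a_j\int_{b_j}\mathsf M\psi\lesssim(\sum a_j^2r_j^n)^{1/2}\|\psi\|$. ∎

**Lemma 2.2.** Let $\Omega$ be simply connected, let $\theta$ be an $L^2$ one-form, and let $f_j\in H^1(b_j)$. Then some $f\in H^1(\Omega)$ satisfies
$$\|\theta-df\|^2\lesssim S:=\sum_j\|\theta-df_j\|^2_{L^2(b_j)}.$$

*Proof.* Take a partition of unity $\chi_j$ subordinate to the $b_j$ with $|\partial\chi_j|\lesssim1/r_j$. For a test two-form $\psi$, Hardy's inequality gives
$$\langle d\theta,\psi\rangle=\sum_j\langle\theta-df_j,d^*(\chi_j\psi)\rangle\lesssim S^{1/2}\big(\|\partial\psi\|+\|\psi/\mathsf d\|\big)\lesssim S^{1/2}\|\partial\psi\|.$$
By the closed range property there is $\beta$ with $d\beta=d\theta$ and $\|\beta\|^2\lesssim S$. The closed form $\theta-\beta$ is exact. ∎

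## 3. Almost minimizers with uniformly small strain

The next lemma is a Lipschitz truncation, in the tradition of Liu and Acerbi–Fusco, in which rigid motions replace constants. A hole-filling argument makes its energy cost small. We allow either a metric on $\Omega$, or $\Omega=\mathbb R^n$ and $g\in\mathcal M_\varepsilon$.

**Lemma 3.1.** There are $\lambda_0,C>0$ and $\alpha\in(0,1]$, depending only on $\Omega$, with the following property. Let $|g-\delta|\le\varepsilon\le\lambda\le\lambda_0$ and $\zeta>0$. Then there is a smooth diffeomorphism $\varphi$ of $\mathbb R^n$, rigid outside a compact set, such that
$$\operatorname{dist}(d\varphi,SO(n))\le C\lambda\ \text{ on }\mathbb R^n,\qquad E_g(\varphi)\le\big(1+C(\varepsilon/\lambda)^\alpha\big)E(g)+C\zeta .$$

*Proof.* Choose $u$ with $E_g(u)\le E(g)+\zeta$. Put $f=\operatorname{dist}(du\,g^{-1/2},SO(n))1_\Omega$, so that $\operatorname{dist}(du,SO(n))\lesssim f+\varepsilon$. For $\mu\ge\varepsilon$ set
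$$G_\mu=\{x\in\overline\Omega:\mathsf M(f^{3/2})(x)\le\mu^{3/2}\},\qquad a(\mu)=\mu^2|\Omega\setminus G_\mu|.$$
The set $G_\mu$ is closed, and $f\le\mu$ almost everywhere on it.

*Step 1: truncation.* For $\varepsilon\le\mu\le\lambda_0$ we construct a Lipschitz map $\varphi_\mu$ on $\mathbb R^n$, rigid outside a compact set, with $\varphi_\mu=u$ a.e. on $G_\mu$ and $\operatorname{dist}(d\varphi_\mu,SO(n))\lesssim\mu$. If $G_\mu$ is empty, take the identity.

Let $x\in G_\mu$ and $r>0$. Between $\Omega\cap B(x,r)$ and $\Omega\cap B(x,Cr)$ there is a set that is either uniformly bi-Lipschitz to a ball or equal to $\Omega$. Rigidity with $p=3/2$ and Poincaré's inequality on that set give a rigid motion $A_{x,r}$ with
$$\operatorname{avg}_{\Omega\cap B(x,r)}\big(|du-dA_{x,r}|+r^{-1}|u-A_{x,r}|\big)\lesssim\mu .$$
For $r>\operatorname{diam}\Omega$ we use one fixed motion. If $r'\simeq r$ and $|x-x'|\lesssim r$, comparison with a larger ball gives
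$$|dA_{x,r}-dA_{x',r'}|+r^{-1}\sup_{B(x,Cr)}|A_{x,r}-A_{x',r'}|\lesssim\mu.\tag{3.1}$$
Hence $\varphi_\mu(x):=\lim_{r\to0}A_{x,r}(x)$ exists on $G_\mu$, equals $u(x)$ at Lebesgue points, and lies within $C\mu r$ of $A_{x,r}(x)$.

Off $G_\mu$ put $\varphi_\mu=\sum_Q\chi_QA_{x_Q,\ell_Q}$. Here $Q$ runs over the Whitney cubes of $\mathbb R^n\setminus G_\mu$, $\ell_Q$ is the side length, $x_Q$ is a nearest point of $G_\mu$, and $\chi_Q$ is the usual partition of unity.

By (3.1), $|d\varphi_\mu-dA_{x_Q,\ell_Q}|\lesssim\mu$ on $Q$. Also $|\varphi_\mu-A_{x,r}|\lesssim\mu r$ on $B(x,r)$ for every $x\in G_\mu$. So $\varphi_\mu$ is Lipschitz. Since $d\varphi_\mu=du$ a.e. on $G_\mu$, it has the required properties.

*Step 2: choice of level.* Step 1 gives
$$E(g)\le E_g(\varphi_\mu)\le E(g)+\zeta-\int_{f>\mu}f^2dV_g+Ca(\mu).\tag{3.2}$$
Thus $\int_{f>\mu}f^2\lesssim a(\mu)+\zeta$.

Let $\mu_k=2^k\varepsilon$ and $S_k=\sum_{i\ge k}a(\mu_i)$. The weak type inequality for $\mathsf M$ gives $a(\mu)\lesssim\mu^{1/2}\int_{f>\mu/2}f^{3/2}$. Summing the geometric series,
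$$S_0\lesssim E(g)+\zeta,\qquad S_{k+1}\lesssim\int_{f>\mu_k}f^2 .$$
As long as $\mu_k\le\lambda$, we obtain $S_{k+1}\le C(S_k-S_{k+1}+\zeta)$. Therefore $a(\mu_k)\le S_k\lesssim2^{-\alpha k}E(g)+\zeta$ for some $\alpha>0$. Take the largest $k$ with $\mu_k\le\lambda$. By (3.2), $\varphi_{\mu_k}$ satisfies the energy bound.

*Step 3: smoothing.* Mollify with a radial kernel at a small scale. This preserves rigid motions and changes the energy arbitrarily little. By rigidity on balls, the differential stays within $C\lambda$ of $SO(n)$. For small $\lambda_0$ the result is a proper local diffeomorphism of $\mathbb R^n$, hence a diffeomorphism. ∎

**Remark.** Let $W\gtrsim\operatorname{dist}^2(\cdot,SO(n))$ everywhere, with the reverse inequality near $SO(n)$. This allows the densities of [LM] that blow up as the determinant tends to zero. By Lemma 3.1, the minimal $W$-energy is comparable to $E(g)$ when $g$ is $C^0$-close to $\delta$. In that regime our equivalences and counterexamples hold for all such $W$.

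## 4. Proof of Theorem 4

The Ricci–DeTurck equation for $\delta+h$ is
$$\partial_th-\Delta h=N,\qquad N=\big((\delta+h)^{ab}-\delta^{ab}\big)\partial_a\partial_bh+(\delta+h)^{-1}*(\delta+h)^{-1}*\partial h*\partial h .$$
If $h_0\in C_c^\infty$ and $|h_0|\le\eta$ with $\eta$ small, it has a global smooth solution with bounded derivatives and $|h|\le C\eta$ [KL]. See also [SSS], where integral estimates for this flow are developed.

Viewing the equation as a linear system with smooth bounded coefficients shows that $h$ is smooth in time with values in every $H^m$. This justifies the integrations by parts below. At each time, $\delta+h(t)$ is isometric to the complete bounded-curvature Ricci flow from $\delta+h_0$, which is unique [CZ]. In particular, $\mathcal R$ is an isometry invariant.

Define $h_0^\perp$ by $\widehat{h_0^\perp}=\Pi\hat h_0\Pi$, where $\Pi(\xi)$ is the projection onto $\xi^\perp$. Then $\|h_0^\perp\|\le\|h_0\|$. Moreover $h_0-h_0^\perp=2\operatorname{sym}dv$, where $dv$ is obtained from $h_0$ by a smooth Fourier multiplier of degree zero.

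**Lemma 4.1.** For such $h_0$,
$$\big|\mathcal R(\delta+h_0)^{1/2}-\tfrac12\|h_0^\perp\|\big|\lesssim\eta^{1/2}\|h_0\|,\tag{4.1}$$
$$E(\delta+h_0;\mathbb R^n)^{1/2}\le\tfrac12\|h_0^\perp\|+C\eta\|h_0\|.\tag{4.2}$$

*Proof.* Write $[F]^2=\int_0^\infty t\|F(t)\|^2dt$ and $\tilde h=h-e^{t\Delta}h_0$. Both $z=h$ and $z=\tilde h$ solve $\partial_tz-\Delta z=N$ and satisfy $|z|\lesssim\eta$. Testing with $z$ and integrating the second-order part of $N$ by parts,
$$\tfrac12\tfrac d{dt}\|z\|^2+\|\partial z\|^2\lesssim\eta\|\partial z\|\|\partial h\|+\eta\|\partial h\|^2 .$$
Taking first $z=h$ and then $z=\tilde h$ yields
$$\int_0^\infty\|\partial h\|^2dt\le\|h_0\|^2,\qquad\int_0^\infty\|\partial\tilde h\|^2dt\lesssim\eta\|h_0\|^2 .$$
Testing with $-t\Delta z$ gives
$$\tfrac d{dt}\big(t\|\partial z\|^2\big)+t\|\partial^2z\|^2\le\|\partial z\|^2+t\|N\|^2 .$$
The Gagliardo–Nirenberg inequality $\|\partial h\|_{L^4}^2\lesssim\|h\|_{L^\infty}\|\partial^2h\|$ shows that $\|N\|\lesssim\eta\|\partial^2h\|$. Integrating on finite time intervals and absorbing, we get
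$$[\partial^2h]\lesssim\|h_0\|,\qquad[\partial^2\tilde h]\lesssim\eta^{1/2}\|h_0\|.$$

We have $R_{ijkl}(\delta+h)=\mathcal Lh+O(|\partial h|^2)$, where $\mathcal L$ is the linearized curvature operator. Therefore
$$\big|\mathcal R(\delta+h_0)^{1/2}-[\mathcal Le^{t\Delta}h_0]\big|\lesssim\eta[\partial^2h]+[\partial^2\tilde h]\lesssim\eta^{1/2}\|h_0\|.$$
For $\xi$ parallel to $e_1$, the nonzero components of $\widehat{\mathcal Lh_0}$ are $\pm\frac12|\xi|^2(\hat h_0)_{ab}$ with $a,b\ge2$, each occurring four times. So $|\widehat{\mathcal Lh_0}|=|\xi|^2|\widehat{h_0^\perp}|$. Since $\int_0^\infty t|\xi|^4e^{-2t|\xi|^2}dt=\frac14$, we find $[\mathcal Le^{t\Delta}h_0]=\frac12\|h_0^\perp\|$. This proves (4.1).

For (4.2), comparison with the rotation $\exp(\operatorname{skew}dv)$ gives
$$\operatorname{dist}\big((I+dv)(\delta+h_0)^{-1/2},SO(n)\big)\le|\operatorname{sym}dv-\tfrac12h_0|+C(|h_0|^2+|dv|^2).$$
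The first term on the right is $\frac12|h_0^\perp|$, and $\|dv\|_{L^4}^2\lesssim\|h_0\|_{L^4}^2\le\eta\|h_0\|$. Cutting off on large annuli and mollifying approximates $dv$ in $L^2\cap L^4$ by gradients of $C_c^\infty$ fields. These give admissible competitors, and (4.2) follows. ∎

*Proof of Theorem 4(a).* Write $E=E(g;\mathbb R^n)$. Apply Lemma 3.1 with $\lambda=\sqrt\varepsilon$ and put $h_0=\varphi_*g-\delta$. Then $h_0\in C_c^\infty$ and $|h_0|\le\eta:=C\sqrt\varepsilon$.

The metrics $g$ and $\delta+h_0$ have the same $E$ and the same $\mathcal R$. Also
$$E_g(\varphi)=E_{\delta+h_0}(\mathrm{id})=\tfrac14(1+O(\eta))\|h_0\|^2 .$$
With (4.2), this gives
$$E^{1/2}-C\eta\|h_0\|\le\tfrac12\|h_0^\perp\|\le\tfrac12\|h_0\|\le(1+C\varepsilon^{\alpha/2})E^{1/2}+C\zeta^{1/2}.$$
Insert this in (4.1) and let $\zeta\to0$. The claim follows, with a smaller $\alpha$.

*Proof of Theorem 4(b).* Every extension $\tilde g\in\mathcal M_\eta$ satisfies $E(g)\le E(\tilde g;\mathbb R^n)\le(1+C\eta^\alpha)\mathcal R(\tilde g)$.

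Conversely, apply Lemma 3.1 on $\Omega$ with $\lambda=\eta/C'$ and $C'$ large. Extend $g$ smoothly near $\overline\Omega$. Put $\tilde g=\chi g+(1-\chi)\varphi^*\delta$, where the cutoff $\chi$ equals $1$ on $\overline\Omega$ and is supported in a thin neighbourhood of it. If the neighbourhood is thin enough, then $\tilde g\in\mathcal M_\eta$ and
$$E(\tilde g;\mathbb R^n)\le E_{\tilde g}(\varphi;\mathbb R^n)\le E_g(\varphi)+\zeta .$$
Apply (a) to $\tilde g$ and let $\zeta\to0$. ∎

## 5. Proof of Theorem 1

Let $\kappa$ bound the ratio of the eigenvalues of $g^{1/2}$. In part (b) we take $\kappa=\Lambda$. Extend the Beltrami coefficient of $g$ by zero. The measurable Riemann mapping theorem [AIM] gives a $\kappa$-quasiconformal map $\Phi:\mathbb C\to\mathbb C$ that is a smooth isothermal coordinate on $\Omega$.

Write $\Phi^*\delta=e^{2w_*}g$. Then $\Delta_gw_*=K$. By Weierstrass' theorem and simple connectivity, the solutions of $\Delta_gw=K+2\pi Z$ are exactly
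$$w=w_*+\log|H\circ\Phi|,\tag{5.1}$$
where $H\not\equiv0$ is holomorphic on $\Phi(\Omega)$ and $Z$ is the zero divisor of $H\circ\Phi$.

### Part (a)

In the coordinate $z=\Phi(x)$ write $g=m^2|dz|^2$. Then
$$E_g(u)=2\int_{\Phi(\Omega)}\big((|u_z|-m)^2+|u_{\bar z}|^2\big),\qquad\int_\Omega(e^w-1)^2dV_g=\int_{\Phi(\Omega)}(|H|-m)^2 .$$
Taking for $u$ a primitive of $H$ gives $E\le2J$.

Conversely, given $u$, let $H=u_z-\mathcal S(u_{\bar z}1_{\Phi(\Omega)})$, where $\mathcal S$ is the Beurling transform. Then $H$ is holomorphic on $\Phi(\Omega)$. Since $\mathcal S$ is an isometry of $L^2(\mathbb C)$,
$$\||H|-m\|\le\||u_z|-m\|+\|u_{\bar z}\|\le E_g(u)^{1/2}.$$
If $H\equiv0$, approximate it by nonzero constants. Hence $J\le E$. ∎

Elastic energies of conformal maps appear in [HK], and branched elastic maps in [PT]. The remaining work is to replace $(e^w-1)^2$ by $w^2$.

### Local estimates

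We use two standard facts, with constants depending only on $\kappa$. The first is quasisymmetry [AIM, §3.10]:
$$\frac{|\Phi(x)-\Phi(y)|}{|\Phi(x)-\Phi(y')|}\lesssim\max(t^\kappa,t^{1/\kappa}),\qquad t=\frac{|x-y|}{|x-y'|}.\tag{5.2}$$
The second is that the Jacobian of $\Phi$ is an $A_\infty$ weight with logarithm in BMO [Ge, Re].

For $B=B(x,r)$, let $D_B$ be the smallest disc centred at $\Phi(x)$ that contains $\Phi(B)$. Let $\rho_B$ be its radius and $c_B=\log(\rho_B/r)$. By (5.2), $|\Phi(B)|\simeq\rho_B^2$, and we can fix $\lambda\ge2$ with $4D_B\subset\Phi(\lambda B)$ for all $B$. For $B\subset\Omega$ and $y\in\lambda B$, the two facts give
$$\operatorname{avg}_{\Omega\cap\lambda B}|w_*-c_B|^2+\operatorname{avg}_Be^{2(w_*-c_B)}+\operatorname{avg}_B\log^2\frac{|\Phi-\Phi(y)|}{\rho_B}\lesssim1.\tag{5.3}$$

In the next two lemmas $w$ is as in (5.1), and $F,G$ are the two functions $(e^w-1)^2$ and $w^2$, **in either order**.

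**Lemma 5.1.** There is $\tau\in(0,\frac14)$ such that, if $\lambda B\subset\Omega$ and $\operatorname{avg}_{\lambda B}F\le\tau$, then $\operatorname{avg}_BG\lesssim1$. In the case $F=(e^w-1)^2$ we also have $Z(B)\lesssim1$, and $Z(B)=0$ if $\kappa<2$.

*Proof.* Put $\hat H=e^{c_B}H$ and $v=\log|\hat H\circ\Phi|$, so that $w=v+(w_*-c_B)$.

Let $F=w^2$. The function $v^+$ is a subsolution of the uniformly elliptic divergence-form equation $\Delta_gv=0$. The De Giorgi–Moser local bound and (5.3) give $\sup_Bv\le C$. By (5.3) again, $\operatorname{avg}_Be^{2w}\lesssim1$.

Let $F=(e^w-1)^2$. For $U\subset\Omega$,
$$r^{-2}\int_Ue^{2w}dV_g=\rho_B^{-2}\int_{\Phi(U)}|\hat H|^2.\tag{5.4}$$
Taking $U=\lambda B$ gives $\sup_{3D_B}|\hat H|\lesssim1$. Taking $U=B$, with $\tau\le1/(4\lambda^2)$, gives $\sup_{D_B}|\hat H|\gtrsim1$.

By Jensen's formula, $\hat H$ has boundedly many zeros $z_i$ in $2D_B$. Divide by their Blaschke factors for $3D_B$ and apply Harnack's inequality. This gives
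$$\log|\hat H(z)|=\sum_i\log\frac{|z-z_i|}{\rho_B}+O(1)\quad\text{on }D_B .$$
Now (5.3) yields $\operatorname{avg}_Bw^2\lesssim1$.

Finally, let $\kappa<2$ and suppose $H(\Phi(y))=0$ for some $y\in B$. For small $s$, the set $\Phi(B(y,sr))$ has diameter $\lesssim s^{1/\kappa}\rho_B$ by (5.2), so $|\hat H|\lesssim s^{1/\kappa}$ on it. By (5.4),
$$\operatorname{avg}_{B(y,sr)}e^{2w}\lesssim s^{4/\kappa-2}.$$
The exponent is positive, so we can fix $s$ that makes this average at most $\frac14$. Then $\operatorname{avg}_{B(y,sr)}F\ge\frac14$. This is impossible if $\tau<s^2/(4\lambda^2)$. ∎

**Lemma 5.2.** There is $\tau'>0$ such that, if $2B\subset\Omega$ and $\operatorname{avg}_{2B}F\le\tau'$, then $\int_BG\lesssim\int_{2B}F$. The conclusions of Lemma 5.1 about $Z(B)$ also hold.

*Proof.* Let $r$ be the radius of $B$. For small $\tau'$ we have $\operatorname{avg}_{B(x,t)}F<\tau$ whenever $x\in B$ and $r/(5\lambda)\le t\le r$. The claims about $Z$ follow by covering $B$ with boundedly many balls of radius $r/\lambda$.

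On $\{F\le\tau\}$ we have $G\lesssim F$ pointwise. For a Lebesgue point $x\in B$ with $F(x)>\tau$, let $t_x<r/(5\lambda)$ be the largest $t\le r$ with $\operatorname{avg}_{B(x,t)}F=\tau$. Lemma 5.1 applies to $B(x,5t_x)$ and gives
$$\int_{B(x,5t_x)}G\lesssim t_x^2\lesssim\int_{B(x,t_x)}F .$$
Vitali's covering lemma finishes the proof. ∎

Fix a Whitney system with $c=1/(8\lambda)$ and put $B_j=2\lambda b_j$.

**Lemma 5.3.** If $\nu$ is a Radon measure on $\Omega$ and $\Delta_gw_j=\nu$ on $B_j$ for each $j$, then $\|\nu\|_{-2}^2\lesssim\sum_j\int_{B_j}w_j^2$.

*Proof.* Put $e_j^2=\operatorname{avg}_{B_j}w_j^2$ and $\tilde e_k=\sum_{B_j\cap B_k\neq\emptyset}e_j$. The difference $w_j-w_k$ is $g$-harmonic, so the local bound gives $|w_j-w_k|\lesssim e_j+e_k$ on $\frac12B_j\cap\frac12B_k$.

Work in the coordinate $z$, where the equations become $\Delta w_j=\nu$. The discs $D_j=D_{b_j}$, of radii $\rho_j$, cover $\Phi(\Omega)$, and $4D_j\subset\Phi(\frac12B_j)$. Neighbouring discs have comparable radii by (5.2).

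Take a partition of unity $\chi_j$ subordinate to the $2D_j$ with $|\partial^i\chi_j|\lesssim\rho_j^{-i}$ for $i\le2$. Then $W=\sum\chi_jw_j$ satisfies $\Delta W=\nu+f$. On $2D_k$, interior estimates for harmonic functions give
$$f=\sum_j\Delta\big(\chi_j(w_j-w_k)\big),\qquad|f|\lesssim\tilde e_k\rho_k^{-2}.$$

We remove $f$ using Weierstrass factors. Since $\Omega$ is Lipschitz, there are points $y_k$ with $|y_k-x_k|\lesssim r_k\lesssim\operatorname{dist}(y_k,\Omega)$. Fix an integer $p\ge3\kappa$ and set
$$\ell(t)=\log|1-t|+\operatorname{Re}\sum_{i=1}^p\frac{t^i}i,\qquad V_k(z)=\frac1{2\pi}\int(\chi_kf)(\xi)\;\ell\Big(\frac{\xi-\Phi(y_k)}{z-\Phi(y_k)}\Big)\,d^2\xi .$$
The kernel is $\log|z-\xi|$ plus a function harmonic in $z\in\Phi(\Omega)$. So $\Delta V_k=\chi_kf$ there.

At $z=\Phi(x)$, (5.2) bounds the argument of $\ell$ by $C(1+|x-x_k|/r_k)^{-1/\kappa}$. For $|t|\le\frac12$ we have $|\ell(t)|\lesssim|t|^{p}$. For $|x-x_k|\lesssim r_k$ the kernel is bounded by $C+|\log(|z-\xi|/\rho_k)|$. Together these give
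$$|V_k(\Phi(x))|\lesssim\tilde e_k(1+|x-x_k|/r_k)^{-3}.$$
By Lemma 2.1, $w=W-\sum V_k$ satisfies $\int_\Omega w^2dV_g\lesssim\sum e_j^2r_j^2$, and $\Delta_gw=\nu$. ∎

### Parts (b) and (c)

Given $w$ and a choice of $F$, call $j$ *good* if $\operatorname{avg}_{2B_j}F\le\tau'$. Otherwise call $j$ *bad*; then $|B_j|\lesssim\int_{2B_j}F$.

*Upper bound for $E$.* Let $w\in L^2$ solve $\Delta_gw=K+2\pi Z$, and take $F=w^2$. Let $u$ be a primitive of $H$, composed with $\Phi$. Then $\theta=e^{-w}du$ lies in $SO(2)g^{1/2}$ almost everywhere.

For good $j$, Lemma 5.2 gives
$$\int_{b_j}|\theta-du|^2\lesssim\int_{B_j}(e^w-1)^2\lesssim\int_{2B_j}w^2 .$$
For bad $j$ we have $\int_{b_j}|\theta|^2\lesssim\int_{2B_j}w^2$. Apply Lemma 2.2 with $f_j=u$ for good $j$ and $f_j=0$ for bad $j$. It gives $E(g)\lesssim\|w\|^2$. Thus $E(g)\lesssim\|K+2\pi Z\|_{-2}^2$ for every divisor $Z$, including $Z=0$.

*Lower bound for $E$.* Let $(w,Z)$ be a competitor for $J$, and take $F=(e^w-1)^2$. Let $Z'$ be the restriction of $Z$ to the union of the good $B_j$. By Lemma 5.2, $Z'(B_j)\lesssim1$ for every $j$, and $Z'=0$ if $\kappa<2$.

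For good $j$ put $w_j=w$. For bad $j$ put
$$w_j=w_*-c_{B_j}+\int_{B_j}\log\frac{|\Phi-\Phi(y)|}{\rho_{B_j}}\,dZ'(y).$$
In both cases $\Delta_gw_j=K+2\pi Z'$ on $B_j$. Also $\int_{B_j}w_j^2\lesssim\int_{2B_j}F$, by Lemma 5.2 in the good case and by (5.3) in the bad case. Lemma 5.3 gives $\|K+2\pi Z'\|_{-2}^2\lesssim\int_\Omega F$. Take the infimum over $(w,Z)$ and use $J\le E$. ∎

## 6. Proof of Theorem 2

### A local-to-global principle

**Proposition 6.1.** Let $\Omega$ be simply connected. There is $L=L(\Omega)\ge10$ with the following property. Take a Whitney system with $c\le1/(40L)$ and put $B_j=20Lb_j$. If $g\in\mathcal G_\Lambda$ and $v_j:B_j\to\mathbb R^n$ are $\Lambda'$-bi-Lipschitz, then
$$E(g)\le C(\Omega,c,\Lambda,\Lambda')\sum_jE_g(v_j;B_j).$$

*Proof.* Put $e_j^2=r_j^{-n}E_g(v_j;B_j)$ and $e_*^2=\sum r_j^ne_j^2$.

*Step 1: transition rotations.* Call $j,k$ *near* if $|x_j-x_k|\le L(r_j+r_k)$, and *very near* if this holds with $L/10$ in place of $L$. For near indices, $r_j\le2r_k$ and $b_k\subset5Lb_j\subset B_j\cap B_k$. Rigidity for $v_j\circ v_k^{-1}$ on $v_k(5Lb_j)$ gives $R_{jk}\in SO(n)$, with $R_{jj}=I$, such that
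$$\operatorname{avg}_{5Lb_j}|dv_j-R_{jk}dv_k|^2\lesssim e_j^2+e_k^2.\tag{6.1}$$
For mutually near $j,k,l$, comparing these estimates on $b_j$ yields
$$|R_{jk}R_{kl}-R_{jl}|\lesssim e_j+e_k+e_l.\tag{6.2}$$

*Step 2: chains to the interior.* Patch the inward directions of the Lipschitz charts of $\partial\Omega$ with a partition of unity and multiply by a small constant. This gives a $1$-Lipschitz field $X$ with $|X|\le\frac12$ such that $F_t(x)=x+tX(x)$ satisfies
$$F_t(\Omega)\subset\Omega,\qquad\mathsf d(F_t(x))\simeq\mathsf d(x)+t\quad(0\le t\le1).$$
Let $t_i=(1+c)^{-i}$. Choose $j(i)$ with $F_{t_i}(x_j)\in b_{j(i)}$, taking $j(i)=j$ once $t_i\le r_j$. All the indices $j(0)$ lie in a fixed finite set $I_0$.

Suppose $b_j\cap b_k\ne\emptyset$. The balls with indices $j(i),j(i+1),k(i),k(i+1)$ have radii comparable to $c(\mathsf d(x_j)+t_i)$. Their mutual distances are at most a multiple of the same quantity. These constants depend only on $\Omega$, so we can fix $L$ such that the four indices are mutually very near.

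*Step 3: the interior.* Join a base ball to each $b_a$, $a\in I_0$, by a fixed chain of successively intersecting balls. Let $Q_a$ be the product of the rotations $R$ along this chain. We claim that for very near $a,a'\in I_0$,
$$|Q_aR_{aa'}-Q_{a'}|\lesssim e_*.\tag{6.3}$$

The two chains and the segment $[x_a,x_{a'}]$ define a closed polygon through the centres. It is null-homotopic in $\Omega$. Triangulate a null-homotopy finely and label each vertex by a ball containing it, keeping the original labels at the corners of the polygon.

The labels of each triangle are mutually near, and so are all labels along any one side of the polygon. Finitely many applications of (6.2) now prove (6.3). Their number, and the balls involved, depend only on $\Omega$ and $c$.

*Step 4: aligning the rotations.* Put $O_j^i=Q_{j(0)}R_{j(0)j(1)}\cdots R_{j(i-1)j(i)}$. This sequence is eventually constant; call its final value $O_j$.

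Let $b_j\cap b_k\neq\emptyset$. By (6.2), passing from $i$ to $i+1$ increases $|O^i_jR_{j(i)k(i)}-O_k^i|$ by at most
$$C\big(e_{j(i)}+e_{j(i+1)}+e_{k(i)}+e_{k(i+1)}\big).$$
Start from (6.3) and stop at the first $i$ with $t_i\le\min(r_j,r_k)$. Up to that point $r_{j(i)}\simeq r_{k(i)}\simeq t_i$. So each index $l$ occurs boundedly often, and when it occurs, $b_j\subset Cb_l$. Therefore
$$|O_jR_{jk}-O_k|\lesssim\Psi(x):=e_*+\sum_le_l1_{Cb_l}(x)\qquad(x\in b_j).\tag{6.4}$$
Lemma 2.1 gives $\|\Psi\|_{L^2(\Omega)}\lesssim e_*$.

*Step 5: gluing.* On $b_k\setminus\bigcup_{l<k}b_l$ let $\theta$ be a measurable nearest point to $O_kdv_k$ in $SO(n)g^{1/2}$. By (6.1) and (6.4),
$$\sum_j\|\theta-d(O_jv_j)\|_{L^2(b_j)}^2\lesssim e_*^2 .$$
Lemma 2.2 gives $u$ with $\|du-\theta\|\lesssim e_*$. Hence $E(g)\lesssim e_*^2$. ∎

**Corollary 6.2.** Let $\Omega$ be simply connected, and let $g\in\mathcal G_\Lambda$ have a given modulus of continuity. For small $\eta$, and then small $c$,
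$$E(g)\simeq\sum_j\mathcal R_\eta(g|_{B_j}),$$
where the $j$th term is computed in linear coordinates with $g(x_j)=\delta$. The choices and constants depend only on $\Omega$, $\Lambda$ and the modulus.

*Proof.* In those coordinates $B_j$ is an ellipsoid of bounded eccentricity on which $g$ is uniformly close to $\delta$. The constants in Lemma 3.1 and Theorem 4(b) are uniform over such ellipsoids. Lemma 3.1 supplies uniformly bi-Lipschitz maps whose energies are at most $CE(g;B_j)$ plus an arbitrarily small error. Proposition 6.1 and bounded overlap give $E(g)\simeq\sum E(g;B_j)$. Now apply Theorem 4(b). ∎

### Local estimates

Define $p_1,p_2$ by $1/p_i=1/2-i/(2q)$. This uses $q\ge2$. Since $q>n/2$,
$$H^1\subset L^{p_1}\text{ compactly},\qquad W^{1,p_1}\subset L^{p_2},\qquad W^{1,q}\subset L^{2q},\qquad W^{2,q}\subset C^{0,\beta}\text{ for some }\beta>0 .$$
Hölder's inequality and duality give the bounded multiplications
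$$W^{2,q}\cdot H^{-1}\subset H^{-1},\qquad W^{m,q}\cdot H^{-m}\subset H^{-2}\quad(m=0,1,2).\tag{6.5}$$
For compactly supported $T$, Kato's inequality $|\nabla|T||\le|\nabla T|$ gives
$$\|T\|_{L^{p_2}}\lesssim\|\nabla T\|_{L^{p_1}}\lesssim\|\nabla^2T\|.\tag{6.6}$$

Schematically, $\nabla^2T-\partial^2T=\Gamma*\nabla T+(\partial\Gamma+\Gamma*\Gamma)*T$. The same formula holds with $\partial T$ in place of $\nabla T$. So if $g$ is uniformly elliptic and bounded in $W^{2,q}$, then (6.6) and its Euclidean version give $\|\nabla^2T\|\simeq\|\partial^2T\|$. With (6.5), such metrics satisfy
$$\|\mathrm{Rm}\|'_{-2}\simeq\|R_{ijkl}\|_{H^{-2}}.\tag{6.7}$$
This reduces the last sentence of Theorem 2 to the rest of it.

Let $N(U)$ denote $\|\mathrm{Rm}\|'_{-2}$ with test tensors supported in $U$. Let $\mathbb B$ be the unit ball.

**Lemma 6.3.** There is $\sigma=\sigma(n,q)>0$ with the following property. Suppose the coordinates on $\mathbb B$ are $g$-harmonic and $\|g-\delta\|_{W^{2,q}(\mathbb B)}\le\sigma$. Then:

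(i) some $2$-bi-Lipschitz map $v$ satisfies $E_g(v;\mathbb B)\lesssim N(\mathbb B)^2$;

(ii) $N(\frac12\mathbb B)^2\lesssim E(g;\mathbb B)$.

*Proof of (i).* Let $\theta=g^{1/2}dx$. Let $\omega$ be its skew connection form, so that $d\theta=-\omega\wedge\theta$, and let $\Theta=d\omega+\omega\wedge\omega$. Then $\|\omega\|_{W^{1,q}}\lesssim\sigma$. By (6.5) and (6.7), $\|\Theta\|_{H^{-2}}\lesssim N(\mathbb B)$.

By contraction, the linear equation $G=I+P(G\omega)$ has a matrix-valued solution with $\|G-I\|_{W^{2,q}}\lesssim\sigma$. Put $\gamma=dG-G\omega$. Then $\|\gamma\|_{W^{1,q}}\lesssim\sigma$ and
$$\gamma=-Pd(G\omega)=-P(\gamma\wedge\omega+G\Theta).$$
By (6.5), $\|\gamma\|_{H^{-1}}\lesssim\sigma\|\gamma\|_{H^{-1}}+N(\mathbb B)$. For small $\sigma$ we conclude that $\|\gamma\|_{H^{-1}}\lesssim N(\mathbb B)$.

Since $\omega$ is skew,
$$d(GG^T)=\gamma G^T+G\gamma^T,\qquad d(G\theta)=\gamma\wedge\theta .$$
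The symmetric matrix $S=GG^T-Pd(GG^T)$ is constant. It satisfies $|S-I|\lesssim\sigma$ and $\|GG^T-S\|\lesssim N(\mathbb B)$. Put $v=S^{-1/2}P(G\theta)$, so that
$$dv=S^{-1/2}G\theta-S^{-1/2}P(\gamma\wedge\theta).$$
We have $\operatorname{dist}(S^{-1/2}G,SO(n))\lesssim|GG^T-S|$ and $\|P(\gamma\wedge\theta)\|\lesssim N(\mathbb B)$. This is the energy bound. Also $|dv-I|\lesssim\sigma$, so $v$ is $2$-bi-Lipschitz.

*Proof of (ii).* We use harmonic replacement, as in [FJM, LP]. By Lemma 3.1 it suffices to show that $N(\frac12\mathbb B)\lesssim e:=E_g(u;\mathbb B)^{1/2}$ for smooth $u$ with $|du|\le C$.

The matrices $\sqrt{\det g}\,du\,g^{-1}$ and $\operatorname{cof}du$ agree when $du\in SO(n)g^{1/2}$. So their difference has $L^2$ norm $\lesssim e$. Since $\operatorname{div}\operatorname{cof}du=0$, the $g$-harmonic map $w$ with the boundary values of $u$ satisfies $\|du-dw\|\lesssim e$.

Apply interior Schauder estimates to $g^{ab}\partial_a\partial_bw=0$, and then $L^q$ estimates to the differentiated equation. This gives $\|dw\|_{W^{2,q}(\frac12\mathbb B)}\lesssim1$. Hence $h=w^*\delta-g$ satisfies, on $\frac12\mathbb B$,
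$$\|h\|\lesssim e,\qquad\|h\|_{W^{2,q}}\lesssim1 .$$

Since $N(\frac12\mathbb B)\lesssim1$, we may assume that $e$ is small. By interpolation $h$ is then uniformly small, so $g+h$ is a flat metric. Subtract the formulas $R_{ijkl}=\mathcal Lg+g^{-1}*\partial g*\partial g$ for $g$ and for $g+h$. We get
$$R_{ijkl}(g)=-\mathcal Lh+a_1*\partial h+a_0*h,\qquad\|a_1\|_{W^{1,q}}+\|a_0\|_{L^q}\lesssim1 .$$
By (6.5) and (6.7), $N(\frac12\mathbb B)\lesssim\|h\|\lesssim e$. ∎

### Conclusion of the proof

We use Yang's harmonic radius theorem [Ya], as stated in [DS, §2.1]. Let $q>n/2$. Suppose a unit geodesic ball in a complete manifold has volume at least $v_0$, and $\|\mathrm{Rm}\|_{L^q}\le\epsilon(n,q,v_0)$ on it. Then a concentric ball of radius $r_0(n,q,v_0)$ carries harmonic coordinates in which $\frac12\delta\le g\le2\delta$ and $g$ is uniformly bounded in $W^{2,q}$.

Extend $g$ to any complete metric. Since $g\in\mathcal G_\Lambda$ and $q>n/2$, the theorem applies after rescaling to the ball about $x$ whose radius is a small multiple of $\mathsf d(x)$. Shrinking further and changing coordinates linearly makes the rescaled metric $\sigma$-close to $\delta$ in $W^{2,q}$.

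So for $M=M(L,\Lambda)$ large, and then $c$ small, we obtain oriented harmonic charts $y_j:U_j\to\mathbb B$ in which $(Mr_j)^{-2}g$ satisfies the hypothesis of Lemma 6.3. Comparing lengths of curves gives
$$B_j\subset y_j^{-1}(\tfrac14\mathbb B),\qquad U_j\subset Cb_j\subset B(x_j,\mathsf d(x_j)/2),$$
and shows that $Mr_jy_j$ is uniformly bi-Lipschitz on $B_j$. Put $U_j'=y_j^{-1}(\frac12\mathbb B)$.

The quantities $E$ and $N^2$ scale in the same way. Lemma 6.3, Proposition 6.1 and bounded overlap therefore give
$$\sum_jN(U_j')^2\lesssim E(g)\lesssim\sum_jN(U_j)^2.\tag{6.8}$$

*The right side of (6.8) is $\lesssim N(\Omega)^2$.* Choose $T_j$ supported in $U_j$ with $\|\nabla^2T_j\|=N(U_j)$ and $\int\langle\mathrm{Rm},T_j\rangle dV_g\ge\frac12N(U_j)^2$. Test with finite sums of the $T_j$ and use bounded overlap.

*The left side of (6.8) is $\gtrsim N(\Omega)^2$.* Pull back a fixed bump function by the $y_j$ and normalize. This gives a partition of unity $\chi_j$ subordinate to the $U_j'$, with $|\nabla\chi_j|\lesssim r_j^{-1}$ and $\|\nabla^2\chi_j\|_{L^q}\lesssim r_j^{n/q-2}$. The Hölder, Kato and Sobolev inequalities on $U_j$ give
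$$\|\nabla^2(\chi_jT)\|\lesssim\big\||\nabla^2T|+|\nabla T|/\mathsf d+|T|/\mathsf d^2\big\|_{L^2(U_j)}.$$
By the Kato and Hardy inequalities, $\sum\|\nabla^2(\chi_jT)\|^2\lesssim\|\nabla^2T\|^2$. Writing $T=\sum\chi_jT$ and using Cauchy–Schwarz proves the claim.

Hence $E(g)^{1/2}\simeq\|\mathrm{Rm}\|'_{-2}$. It remains to show that $\|\nabla^2T\|\lesssim\|\Delta_gT\|$. Integrating by parts, commuting derivatives and using (6.6),
$$\begin{aligned}\|\nabla^2T\|^2&\le\|\Delta_gT\|^2+C\int|\mathrm{Rm}|\big(|\nabla T|^2+|T||\nabla^2T|\big)dV_g\\&\le\|\Delta_gT\|^2+CA\|\nabla T\|_{L^{p_1}}\|\nabla^2T\|.\end{aligned}$$
For every $s>0$, Kato's inequality and the compact embedding give $\|\nabla T\|_{L^{p_1}}\le s\|\nabla^2T\|+C_s\|\nabla T\|$. Poincaré's inequality gives $\|\nabla T\|\lesssim\|\Delta_gT\|$. Choosing $s$ small completes the proof. ∎

## 7. Proof of Theorem 3

We use that $E$ is continuous under uniform convergence of metrics and is positive for nonflat metrics [LP]. The mechanism in (b)–(d) is that small fast oscillations carry nonzero mean curvature, as in high-frequency backreaction in general relativity [Bu].

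Assume $0\in\Omega$. Fix a ball $B\Subset\Omega$ centred at $0$, and $\psi\in C_c^\infty(B)$ equal to $1$ on $\frac12B$. Fix also a nonzero $\beta\in C_c^\infty(\frac12B)$ with $\beta\ge0$.

**(a)** In polar coordinates let $g_s=dr^2+a(r/s)^2r^2d\vartheta^2$. Here $a$ is smooth, $1\le a\le2$, $a=1$ near $0$, and $a=2$ on $[1,\infty)$. These are smoothed cones of angle $4\pi$, and $\delta\le g_s\le4\delta$.

The map $(r,\vartheta)\mapsto(r,2\vartheta)$ shows that $E(g_s)\lesssim s^2$. The curvature is supported in $\{r\le s\}$ and has integral $-2\pi$. Testing with $\psi$ gives $\|K\|_{-2}\gtrsim1$. So Theorem 1(c) fails for $\kappa=2$.

Next let $g_k=e^{-2k\beta}\delta$. The function $w=k\beta$ solves $\Delta_{g_k}w=K$. By dominated convergence,
$$\|K\|_{-2}^2\le\int k^2\beta^2e^{-2k\beta}dx\to0 .$$
If $E(g_k)\to0$ along a subsequence, Theorem 1(a) would give holomorphic $H_k$ with $|H_k|\to1_{\{\beta=0\}}$ in $L^2$. A locally uniform limit of the $H_k$ would vanish on one open set and have modulus $1$ on another, which is impossible. So the constants must depend on $\Lambda$.

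**(b)** Let $g=dt^2+f(t)^2dx_2^2+dx_3^2+\dots+dx_n^2$. Up to symmetries, the only curvature component is
$$R_{1212}=-ff''=(f')^2-(f^2/2)''.$$
For $f=1+k^{-1}\sin kt$ we have $E\to0$, while $R_{1212}\to\frac12$ in $H^{-2}$.

For $f=e^t(1+\sqrt2\,k^{-1}\sin kt)$, both $(f')^2$ and $(f^2/2)''$ tend to $2e^{2t}$ in $H^{-2}$. So $R_{1212}\to0$, while the metrics converge uniformly to a nonflat one.

**(c) Small energy, curvature norm bounded below.** For small $v\in C_c^\infty(\frac12B)$ let $g=(1+v)^{4/(n-2)}\delta$. The identity map gives $E(g)\lesssim\|v\|^2$. The scalar curvature satisfies
$$\int\mathrm{Scal}\,dV_g=-\tfrac{4(n-1)}{n-2}\int(1+v)\Delta v=\tfrac{4(n-1)}{n-2}\|\partial v\|^2 .$$
Test with $T=\psi\,(g_{ik}g_{jl}-g_{il}g_{jk})$. The norm $\|\nabla^2T\|$ does not depend on $v$, so
$$\|\mathrm{Rm}\|'_{-2}\gtrsim\|\partial v\|^2,\qquad E(g)^{1/2}\lesssim\|v\|.\tag{7.1}$$
Take $v_k=\eta k^{-1}\beta\sin kx_1$ with $\eta>0$ small and fixed. Then $E\to0$, while both intrinsic norms stay bounded below.

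**Small curvature norm, energy bounded below.** Let $a$ be smooth and $1$-periodic, with mean $1$ and support in $(0,\frac12)+\mathbb Z$. Put
$$a_1(t)=\eta\,a(kt),\qquad a_2(t)=-\eta\,a(kt+\tfrac12),\qquad f_i(t)=\exp\int_0^ta_i,$$
$$g_k=dt^2+f_1^2dy_1^2+f_2^2dy_2^2 .$$
Add Euclidean directions if $n>3$. These metrics are within $O(\eta)$ of $\delta$ in $C^1$. They converge uniformly to the nonflat Sol metric, for which $f_1=e^{\eta t}$ and $f_2=e^{-\eta t}$. So $\lim E(g_k)>0$.

Let $e^0=dt$ and $e^i=f_i\,dy_i$. The curvature operator is diagonal in this frame. Since $a_1a_2\equiv0$, the sectional curvatures are
$$K_{12}=-a_1a_2=0,\qquad K_{0i}=-a_i'-a_i^2=-\Delta_{g_k}\log f_i .$$
The function $s(t)=\int_0^t(f_1f_2)^{-1}=t+O(1/k)$ is $g_k$-harmonic. Hence
$$\sigma_1=\eta s-\log f_1,\qquad\sigma_2=-\eta s-\log f_2$$
are $O(1/k)$ and satisfy $\Delta_{g_k}\sigma_i=K_{0i}$.

The tensors $P_i=(e^0\wedge e^i)\otimes(e^0\wedge e^i)$ are parallel along $\partial_t$, and $|\Delta_{g_k}P_i|\lesssim a_1^2+a_2^2\lesssim1$. So $S=\sigma_1P_1+\sigma_2P_2$ satisfies, uniformly,
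$$S=O(1/k),\qquad\mathrm{Rm}=\Delta_{g_k}S+O(1/k).$$
Since $\|T\|\lesssim\|\Delta_{g_k}T\|$ for test tensors, $\|\mathrm{Rm}\|_{-2}\lesssim1/k$. The same bound follows for $\|\mathrm{Rm}\|'_{-2}$.

**(d)** First let $q<n/2$. Replace $v_k$ and $\psi$ in (c) by $v_k(\cdot/\rho)$ and $\psi(\cdot/\rho)$. Both bounds in (7.1) are multiplied by $\rho^{n/2}$, while $\|\mathrm{Rm}\|_{L^q}$ is multiplied by $\rho^{n/q-2}$. Choose $\rho=\rho_k\to0$ fast enough.

The remaining case is $n=3$ and $q<2$. Choose $\gamma$ with $\max(0,2-3/q)<\gamma<\frac12$, and take $v=\rho^\gamma\beta(\cdot/\rho)$ in (7.1). As $\rho\to0$,
$$\|\mathrm{Rm}\|_{L^q}\lesssim\rho^{\gamma-2+3/q}\to0,\qquad\frac{\|\mathrm{Rm}\|'_{-2}}{E(g)^{1/2}}\gtrsim\rho^{\gamma-1/2}\to\infty.\qquad∎$$

## References

- [AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton, 2009.
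- [Bu] G. Burnett, The high-frequency limit in general relativity, J. Math. Phys. 30 (1989).
- [CDM] S. Conti, G. Dolzmann, S. Müller, Korn's second inequality and geometric rigidity with mixed growth conditions, Calc. Var. PDE 50 (2014).
- [CM] M. Costabel, A. McIntosh, On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains, Math. Z. 265 (2010).
- [CZ] B.-L. Chen, X.-P. Zhu, Uniqueness of the Ricci flow on complete noncompact manifolds, J. Differential Geom. 74 (2006).
- [DS] C. Dong, A. Song, On 3-manifolds with small mass and $L^2$-curvature, arXiv:2606.07864.
- [FJM] G. Friesecke, R. James, S. Müller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, Comm. Pure Appl. Math. 55 (2002).
- [Ge] F. Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, Acta Math. 130 (1973).
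- [HK] J. Hass, P. Koehl, A metric for genus-zero surfaces, arXiv:1507.00798.
- [KL] H. Koch, T. Lamm, Geometric flows with rough initial data, Asian J. Math. 16 (2012).
- [KM] R. Kupferman, C. Maor, Linearization in incompatible elasticity for general ambient spaces, arXiv:2402.08041.
- [KMP] R. Kupferman, C. Maor, D. Padilla-Garza, The Willmore energy and curvature concentration, arXiv:2511.18982.
- [KrM] M. Krömer, S. Müller, Scaling of the elastic energy of small balls for maps between manifolds with different curvature tensors, arXiv:2103.15387.
- [KS] R. Kupferman, Y. Shamai, Incompatible elasticity and the immersion of non-flat Riemannian manifolds in Euclidean space, Israel J. Math. 190 (2012).
- [LM] M. Lewicka, L. Mahadevan, Geometry, analysis and morphogenesis: problems and prospects, Bull. Amer. Math. Soc. 59 (2022); arXiv:2104.08988.
- [LP] M. Lewicka, R. Pakzad, Scaling laws for non-Euclidean plates and the $W^{2,2}$ isometric immersions of Riemannian metrics, ESAIM COCV 17 (2011).
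- [MS] C. Maor, A. Shachar, On the role of curvature in the elastic energy of non-Euclidean thin bodies, J. Elasticity 134 (2019).
- [Ne] J. Nečas, Sur une méthode pour résoudre les équations aux dérivées partielles du type elliptique, voisine de la variationnelle, Ann. Scuola Norm. Sup. Pisa 16 (1962).
- [PT] U. Pinkall, J. Tervooren, A Weierstrass representation for 2D elasticity, arXiv:1706.06387.
- [Re] H. M. Reimann, Functions of bounded mean oscillation and quasiconformal mappings, Comment. Math. Helv. 49 (1974).
- [SSS] O. Schnürer, F. Schulze, M. Simon, Stability of Euclidean space under Ricci flow, Comm. Anal. Geom. 16 (2008).
- [Ya] D. Yang, Convergence of Riemannian manifolds with integral bounds on curvature I, II, Ann. Sci. École Norm. Sup. 25 (1992).
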